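\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathscr{H}}
\newcommand\eps{\varepsilon}
\newcommand\we{\widetilde{e}}
\newcommand\wf{\widetilde{f}}
\newcommand\wi{{\widehat{i}}}
\newcommand\wk{{\widehat{k}}}
\newcommand\hB{\widehat{B}}
\newcommand\hL{\hat{\Lambda}}
\newcommand\hsl{\widehat{\mathfrak{sl}}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\head{hd}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\res{res}
\DeclareMathOperator\ind{ind}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\title[The Lin--Hu realization of the crystal of type $\widehat{A}_{\ell-1}$]
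{A short proof of the Lin--Hu realization of the crystal of affine type $\widehat{A}_{\ell-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell\geq 2$. Lin and Hu realized the crystal of $U_v(\hsl_\ell)^-$ on simple modules of the affine Hecke algebras of type $A$ at a primitive $2\ell$th root of unity. We give a short proof, which rests on the order of vanishing of a product of two intertwining operators. It needs neither real simple modules and quiver Hecke algebras, nor Grojnowski's crystal theorem, nor a folding theorem. The cyclotomic version follows for every dominant weight. We also prove the Multiplicity Two Theorem, under a hypothesis on the block which cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ell\geq 2$, let $F$ be an algebraically closed field, and let $q\in F$ be a primitive $2\ell$th root of unity. Write $\HH_n$ for the affine Hecke algebra of type $A$ with parameter $q$. Grojnowski \cite{G}, building on his work with Vazirani \cite{GV}, showed that the simple integral modules of the algebras $\HH_n$ form the crystal of $U_v(\hsl_{2\ell})^-$. Motivated by Hecke algebras of type $D$, Lin and Hu \cite{LH} added and removed the residues $i$ and $i+\ell$ together. Their main theorem says that the simple modules obtained in this way from the trivial module form the crystal of $U_v(\hsl_\ell)^-$. They also show that those which factor through the Hecke algebras of type $B$ form the crystal of the basic representation.

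The proof in \cite{LH} imports the theory of real simple modules \cite{KKKO} through an equivalence with quiver Hecke algebras, and then adapts Chapter 10 of \cite{Kl}, which depends on the cyclotomic theory in the preceding chapters. There are two other natural routes. One can combine Grojnowski's theorem with the folding of crystals by diagram automorphisms \cite{Ka2,NS}. One can also pass to quiver Hecke algebras, for which McNamara \cite{Mc} has identified a class of invariant simple objects with the folded crystal.

In this paper we prove the theorem directly. From Hecke algebra theory we quote the relations between intertwining elements and four standard facts about a single residue, none of which involves the Cartan matrix. From crystal theory we quote the Kashiwara--Saito criterion \cite{KS}, as do \cite{LH} and \cite{Mc}. The link between the two is one computation. For a simple module $M$ there are explicit maps in both directions between $M\circ L_z$ and $L_z\circ M$, where $L_z$ is the rank one module with indeterminate eigenvalue $z$. Their composite is a scalar which vanishes at $z=q^i$ to order
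$$
d_i(M)=\eps_i(M)+\eps_i^*(M)+\wt_i(M).
$$
This number decides which tensor factor a Kashiwara operator acts on, and the criterion can then be checked at once for the two-step operators.

The number $d_i(M)$ is not new. For quiver Hecke algebras it is the ``jump'' of Lauda and Vazirani \cite{LV}, and its interpretation by $R$-matrices is in \cite[\S3]{KKOP}. Our two maps are modelled on those of Kang and Kashiwara \cite[\S4]{KK}, with minimal polynomials in place of the cyclotomic polynomial. Our contribution is to carry out this computation inside $\HH_n$ and to show that it replaces all the machinery above. The description of the crystal by $\tau$-fixed modules, and the use of central elements in Proposition \ref{socle}, come from \cite{LH}. We reprove both, and use no result of \cite{LH}.

The paper is arranged as follows. Section 2 lists the facts we quote about $\HH_n$. Section 3 contains the computation, and Section 4 treats the two-step operators. The main result, Theorem \ref{main}, is proved in Section 5. In Section 6 we deduce its cyclotomic version and the Multiplicity Two Theorem. One clause of the latter is false as stated in \cite{LH} (Example \ref{counter}), and we prove it with the missing hypothesis added. The crystal theorems are not affected.

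\section{Preliminary}

Put $I:=\Z/2\ell\Z$. The $F$-algebra $\HH_n$ is generated by $T_1,\dots,T_{n-1}$ and commuting invertible elements $X_1,\dots,X_n$. The $T_k$ satisfy the braid relations, and
$$
(T_k-q)(T_k+1)=0,\qquad T_kX_kT_k=qX_{k+1},\qquad T_kX_m=X_mT_k\quad(m\neq k,k+1).
$$
The algebra $\HH_n$ is free over $F[X_1^{\pm1},\dots,X_n^{\pm1}]$ with basis $\{T_w\}$, and symmetric Laurent polynomials are central. The intertwining elements
$$
\Phi_k:=T_k(1-X_{k+1}X_k^{-1})+(q-1)X_{k+1}X_k^{-1}
$$
satisfy the braid relations and, with $s_k$ the transposition $(k,k+1)$,
\begin{equation}\label{Phi}
\Phi_kX_m=X_{s_k(m)}\Phi_k,\qquad \Phi_k^2=(q-X_{k+1}X_k^{-1})(q-X_kX_{k+1}^{-1});
\end{equation}
see \cite[Proposition 5.2]{Lu}.

Except for the deformations in Section 3, all modules are finite dimensional and integral, that is, the eigenvalues of the $X_k$ are powers of $q$. We identify isomorphic simple modules. We write $M\circ N:=\ind_{m,n}^{m+n}M\boxtimes N$; this product is associative and exact. Let $\one$ be the simple $\HH_0$-module, and $L(i)$ the one-dimensional $\HH_1$-module with $X_1=q^i$.

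A \emph{weight} of $M$ is a word $(a_1,\dots,a_n)\in I^n$ such that $(q^{a_1},\dots,q^{a_n})$ is a simultaneous eigenvalue of $X_1,\dots,X_n$ on $M$. Let $\eps_i(M)$ (resp.\ $\eps_i^*(M)$) be the largest $a$ such that some weight of $M$ ends (resp.\ begins) with $a$ letters $i$. If $M$ is simple, then all its weights contain $i$ the same number $\gamma_i=\gamma_i(M)$ of times, and we put
$$
\wt_i(M):=\gamma_{i-1}+\gamma_{i+1}-2\gamma_i,\qquad d_i(M):=\eps_i(M)+\eps_i^*(M)+\wt_i(M).
$$
Let $e_iM$ be the generalized $q^i$-eigenspace of $X_n$ on $M$, regarded as an $\HH_{n-1}$-module. For simple $M$ put $\we_iM:=\soc e_iM$ and $\wf_iM:=\head(M\circ L(i))$.

We quote the following facts from \cite[\S\S2--3]{GV} and \cite[\S9]{G}; see \cite[Chapter 5]{Kl} for an exposition in the degenerate case. The first is immediate from the Shuffle Lemma. In the other three, $M$ is a simple $\HH_n$-module.
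\begin{enumerate}
\item[(H1)] $\eps_i(M\circ N)=\eps_i(M)+\eps_i(N)$ for all nonzero $M,N$.
\item[(H2)] $\wf_iM$ is simple and $\eps_i(\wf_iM)=\eps_i(M)+1$. Every composition factor $K$ of the radical of $M\circ L(i)$ has $\eps_i(K)\leq\eps_i(M)$. The module $\we_iM$ is simple if $\eps_i(M)>0$ and zero otherwise. For simple $N$, we have $\we_iM=N$ if and only if $\wf_iN=M$.
\item[(H3)] If $a=\eps_i(M)$, then $e_i^aM$ is a direct sum of copies of $\we_i^{\,a}M$.
\item[(H4)] The multiplicity of $q^i$ as a root of the minimal polynomial of $X_n$ on $M$ is $\eps_i(M)$.
\end{enumerate}

Twisting by the automorphism $T_k\mapsto-qT_{n-k}^{-1}$, $X_k\mapsto X_{n+1-k}$ reverses weights and convolution products. So every statement has a \emph{mirror image}, concerning $X_1$, $\eps_i^*$, $e_i^*$, $\we_i^*$ and $\wf_i^*M=\head(L(i)\circ M)$, and we use these freely.

Let $M$ be simple. By Frobenius reciprocity $M\boxtimes L(k)$ embeds in $\wf_kM$, so
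\begin{equation}\label{mono}
\eps_i^*(\wf_kM)\geq\eps_i^*(M),\qquad \eps_i(\wf_k^*M)\geq\eps_i(M)\qquad(i,k\in I).
\end{equation}
By (H1), both are equalities when $k\neq i$.

\section{Commutation with $L(i)$}

The next proposition settles the remaining case $k=i$ of \eqref{mono}.

\begin{prop}\label{jump}
Let $M$ be a simple $\HH_n$-module and $i\in I$. Then $d_i(M)\geq0$. Moreover:

1) if $d_i(M)=0$, then $M\circ L(i)\cong L(i)\circ M$;

2) if $d_i(M)>0$, then $\eps_i^*(\wf_iM)=\eps_i^*(M)$ and $\eps_i(\wf_i^*M)=\eps_i(M)$.
\end{prop}

\begin{proof}
We may assume $n\geq1$. Let $(x_1,\dots,x_n)$ be a simultaneous eigenvalue of $X_1,\dots,X_n$ on $M$, so that a symmetric Laurent polynomial acts on $M$ by its value at this point. Let $\mu$ and $\mu'$ be the minimal polynomials of $X_1$ and $X_n$ on $M$. Let $L_z$ be $F[z^{\pm1}]$ with $X_1$ acting as $z$, and put $M_z:=M\otimes F[z^{\pm1}]$. The $\HH_{n+1}$-modules
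$$
P:=M\circ L_z=\bigoplus_{k=1}^{n+1}T_k\cdots T_n\otimes M_z,\qquad
Q:=L_z\circ M=\bigoplus_{k=0}^{n}T_k\cdots T_1\otimes M_z
$$
are free over $F[z^{\pm1}]$. At $z=q^i$ they specialize to $M\circ L(i)$ and $L(i)\circ M$.

\smallskip
\emph{Step 1: two intertwiners.} Put $\Phi:=\Phi_1\cdots\Phi_n$ and $\Phi':=\Phi_n\cdots\Phi_1$. We have $X_1\Phi=\Phi X_{n+1}$ and $X_{k+1}\Phi=\Phi X_k$ for $k\leq n$. For $k<n$, the braid relation $\Phi_{k+1}\Phi=\Phi\Phi_k$ gives $T_{k+1}\Phi=\Phi T_k$, after cancelling the factor $1-X_{k+1}X_k^{-1}$ on the right. Hence $1\otimes v\mapsto\Phi\otimes v$ ($v\in M_z$) defines an $F[z^{\pm1}]$-linear homomorphism $R\colon Q\to P$. Likewise $1\otimes v\mapsto\Phi'\otimes v$ defines $R'\colon P\to Q$. By \eqref{Phi}, $\Phi\Phi'=\prod_{k=2}^{n+1}(q-X_kX_1^{-1})(q-X_1X_k^{-1})$. Therefore
\begin{equation}\label{RR}
R'R=\prod_{k=1}^n(q-x_k/z)(q-z/x_k).
\end{equation}

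\emph{Step 2: normalization.} In $P$, the element $\mu(X_1)$ kills $1\otimes M_z$ and commutes with $T_k$ and $\Phi_k$ for $k\geq2$. By \eqref{Phi}, for $w\in M_z$,
$$
\Phi_k\cdots\Phi_n\otimes w=T_k\Phi_{k+1}\cdots\Phi_n\otimes(1-zX_k^{-1})w+(q-1)\,\Phi_{k+1}\cdots\Phi_n\otimes zX_k^{-1}w .
$$
The operator $\mu(X_1)T_1\cdots T_{k-1}$ kills the last term, because $T_1\cdots T_{k-1}$ commutes with $\Phi_{k+1}\cdots\Phi_n$ and passes through the tensor sign. Applying this for $k=1,\dots,n$ in turn gives
$$
\mu(z)\,\Phi\otimes v=\mu(X_1)\,\Phi\otimes v=c(z)\,\mu(X_1)T_1\cdots T_n\otimes v,\qquad c(z):=\prod_{k=1}^n(1-z/x_k).
$$
So $r:=\mu(z)c(z)^{-1}R$ still maps $Q$ into $P$, and $r(1\otimes v)=\mu(X_1)T_1\cdots T_n\otimes v$. Since $\mu(X_1)$ kills the summands of $P$ with $k\geq2$, we obtain
\begin{equation}\label{image}
r(1\otimes M_z)=\mu(X_1)P.
\end{equation}
The same calculation from the other end, with $c'(z):=\prod_k(1-x_k/z)$, shows that $r':=\mu'(z)c'(z)^{-1}R'$ maps $P$ into $Q$ and that $r'(1\otimes M_z)=\mu'(X_{n+1})Q$.

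\smallskip
\emph{Step 3: specialization.} At $z=q^i$, the polynomials $\mu$ and $\mu'$ vanish to orders $\eps_i^*(M)$ and $\eps_i(M)$, by (H4). Each of $c,c'$ vanishes to order $\gamma_i$, and \eqref{RR} vanishes to order $\gamma_{i-1}+\gamma_{i+1}$. Thus $r'r$ is a scalar of order exactly $d_i(M)$ at $q^i$. It preserves the free $F[z^{\pm1}]$-module $Q$, so $d_i(M)\geq0$.

Let $\bar r\colon L(i)\circ M\to M\circ L(i)$ and $\bar r'\colon M\circ L(i)\to L(i)\circ M$ be the specializations. The two modules have the same dimension. If $d_i(M)=0$, then $\bar r'\bar r$ is a nonzero scalar, which proves 1).

Suppose $d_i(M)>0$, so that $\bar r'\bar r=0$. By (H1), some composition factor of $M\circ L(i)$ has $\eps_i^*=\eps_i^*(M)+1$, and by (H4) it is not killed by $\mu(X_1)$. So $\bar r\neq0$ by \eqref{image}. Likewise $\bar r'\neq0$. Hence neither map is bijective, and so neither is surjective. The simple head $\wf_iM$ of $M\circ L(i)$ is then a quotient of the cokernel of $\bar r$, which is killed by $\mu(X_1)$ by \eqref{image}. Now (H4) gives $\eps_i^*(\wf_iM)\leq\eps_i^*(M)$, and equality holds by \eqref{mono}. The cokernel of $\bar r'$ gives $\eps_i(\wf_i^*M)=\eps_i(M)$ in the same way.
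\end{proof}

\section{The operators $\we_\wi$ and $\wf_\wi$}

From now on, for $i\in I$, we write $j:=i+\ell$ and let $\wi$ be the common image of $i$ and $j$ in $\Z/\ell\Z$. Since $\ell\geq2$, we have $j\neq i,i\pm1$. So $d_i(L(j))=0$, and Proposition \ref{jump} gives
\begin{equation}\label{comm}
L(\wi):=L(i)\circ L(j)\cong L(j)\circ L(i).
\end{equation}
This two-dimensional module is simple, because each simple quotient has both weights $(i,j)$ and $(j,i)$.

\begin{dfn}[\cite{LH}]
Put $e_\wi:=e_ie_j$. For a simple module $M$, put
$$
\we_\wi M:=\soc e_\wi M,\qquad \wf_\wi M:=\head(M\circ L(\wi)),\qquad \eps_\wi(M):=\max\{m\mid e_\wi^{\,m}M\neq0\}.
$$
The mirror images are denoted by $\we_\wi^{\,*}$, $\wf_\wi^{\,*}$ and $\eps_\wi^*$.
\end{dfn}

\begin{lem}\label{head}
If $N$ is simple, then $\wf_\wi N=\wf_j\wf_iN=\wf_i\wf_jN$ is simple, and $\eps_i(\wf_jN)=\eps_i(N)$.
\end{lem}

\begin{proof}
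Put $a:=\eps_i(N)$, and let $M$ be a simple quotient of $N\circ L(i)\circ L(j)$. As $N$ is a quotient of $\we_i^{\,a}N\circ L(i)^{\circ a}$, \eqref{comm} shows that $M$ is a quotient of $\we_i^{\,a}N\circ L(j)\circ L(i)^{\circ(a+1)}$. Frobenius reciprocity and (H1) give $\eps_i(M)=a+1$.

Let $K$ be the radical of $N\circ L(i)$. By (H1) and (H2), all composition factors of $K\circ L(j)$ have $\eps_i\leq a$. So every map $N\circ L(i)\circ L(j)\to M$ factors through $\wf_iN\circ L(j)$. Hence $\wf_\wi N=\wf_j\wf_iN$, and we may exchange $i$ and $j$ by \eqref{comm}. Finally, $\eps_i(\wf_jN)+1=\eps_i(\wf_i\wf_jN)=a+1$.
\end{proof}

\begin{prop}\label{socle}
Let $N$ and $M$ be simple modules for $\HH_n$ and $\HH_{n+2}$. Then $\Hom_{\HH_n}(N,e_ie_jM)$ has dimension $1$ if $M=\wf_\wi N$, and is zero otherwise. Consequently,
$$
\we_\wi M=\we_i\we_jM=\we_j\we_iM,\qquad
\eps_\wi(M)=\max\{m\mid\we_\wi^{\,m}M\neq0\}=\min\{\eps_i(M),\eps_j(M)\}.
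$$
\end{prop}

\begin{proof}
The elements $X_{n+1},X_{n+2}$ act on $W:=\Hom_{\HH_n}(N,e_ie_jM)$, with sole eigenvalues $q^i$ and $q^j$ respectively. The polynomials $\prod_{k\leq n+2}(u-X_k)$ and $\prod_{k\leq n}(u-X_k)$ have scalar coefficients on $M$ and on $N$ respectively. So their quotient $(u-X_{n+1})(u-X_{n+2})$ has scalar coefficients on $W$, and it must equal $(u-q^i)(u-q^j)$ there. As $q^i\neq q^j$, both $X_{n+1}$ and $X_{n+2}$ act semisimply on $W$, hence by scalars. Thus
$$
W=\Hom(N\boxtimes L(i)\boxtimes L(j),M)=\Hom_{\HH_{n+2}}(N\circ L(\wi),M),
$$
and Lemma \ref{head} gives the dimension.

The formula for $\we_\wi M$ now follows from (H2). By Lemma \ref{head}, $\we_\wi^{\,m}M\neq0$ exactly when $\eps_i(M),\eps_j(M)\geq m$, and then $e_\wi^{\,m}M\neq0$. Conversely, if $e_\wi^{\,m}M\neq0$, then $M$ is a quotient of a convolution product ending in $L(\wi)^{\circ m}$. Reordering by \eqref{comm} gives $\eps_i(M),\eps_j(M)\geq m$.
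\end{proof}

In particular $\we_\wi$, $\wf_\wi$ and $\eps_\wi$ depend only on the class $\wi$.

\section{The crystal $\hB(\infty)$}

\begin{dfn}[\cite{LH}]
Let $\hB(\infty)$ be the set of simple modules obtained from $\one$ by applying the operators $\wf_\wi$ repeatedly.
\end{dfn}

Let $\tau$ be the automorphism of $\HH_n$ with $T_k\mapsto T_k$ and $X_k\mapsto-X_k=q^\ell X_k$.

\begin{lem}\label{fixed}
A simple module $M$ lies in $\hB(\infty)$ if and only if $M^\tau\cong M$. The set $\hB(\infty)\cup\{0\}$ is stable under $\we_\wi,\wf_\wi,\we_\wi^{\,*},\wf_\wi^{\,*}$. On $\hB(\infty)$ we have
$$
\eps_\wi=\eps_i=\eps_j,\qquad \eps_\wi^*=\eps_i^*=\eps_j^*,\qquad \gamma_i=\gamma_j,\qquad d_i=d_j.
$$
\end{lem}

\begin{proof}
Twisting by $\tau$ adds $\ell$ to every residue. By Section 4 it therefore commutes with the four operators, and the displayed equalities hold for $\tau$-fixed simple modules. In particular, the elements of $\hB(\infty)$ are fixed. Conversely, if $M\neq\one$ is fixed, then $\eps_\wi(M)=\eps_i(M)>0$ for some $i$. So $M=\wf_\wi\we_\wi M$ with $\we_\wi M$ fixed, and $M\in\hB(\infty)$ by induction.
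\end{proof}

Let $\alpha_\wi$ and $h_\wi$ be the simple roots and coroots of $\hsl_\ell$. For $M\in\hB(\infty)$ put
$$
\wt(M):=-\sum_{\wi\in\Z/\ell\Z}\gamma_i(M)\,\alpha_\wi,\qquad \varphi_\wi(M):=\eps_\wi(M)+\langle h_\wi,\wt(M)\rangle .
$$
Then $\langle h_\wi,\wt(M)\rangle=\wt_i(M)$. This includes the case $\ell=2$, where $\gamma_{i-1}=\gamma_{i+1}$ and the off-diagonal Cartan entries are $-2$.

\begin{lem}\label{hatjump}
Let $M\in\hB(\infty)$ and $i,k\in I$.

1) If $d_i(M)=0$, then $\wf_\wi M=\wf_\wi^{\,*}M$.

2) If $\wk\neq\wi$ or $d_i(M)>0$, then $\eps_\wi^*(\wf_\wk M)=\eps_\wi^*(M)$ and $\eps_\wk(\wf_\wi^{\,*}M)=\eps_\wk(M)$.
\end{lem}

\begin{proof}
1) Since $d_j(M)=d_i(M)=0$, Proposition \ref{jump} gives $M\circ L(\wi)\cong L(\wi)\circ M$. Take heads.

2) If $\wk\neq\wi$, use the equality case of \eqref{mono} twice. If $\wk=\wi$, that equality case and Proposition \ref{jump} give $\eps_i^*(\wf_j\wf_iM)=\eps_i^*(\wf_iM)=\eps_i^*(M)$, together with its mirror image.
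\end{proof}

Let $\mathcal B(\infty)$ be Kashiwara's crystal of $U_v(\hsl_\ell)^-$. Let $B_\wi=\{b_\wi(m)\mid m\in\Z\}$ be the elementary crystal, in which $b_\wi(m)$ has weight $m\alpha_\wi$ and $\wf_\wi b_\wi(m)=b_\wi(m-1)$. The tensor product rule \cite[\S3.1]{KS} for an element $x=N\otimes b_\wi(-a)$ reads as follows.
\begin{itemize}
\item For $\wk\neq\wi$, we have $\eps_\wk(x)=\eps_\wk(N)$, and $\we_\wk,\wf_\wk$ act on the first factor.
\item We have $\eps_\wi(x)=\max\{\eps_\wi(N),\,a-\langle h_\wi,\wt(N)\rangle\}$. The operator $\wf_\wi$ acts on the first factor if $\varphi_\wi(N)>a$, and $\we_\wi$ does so if $\varphi_\wi(N)\geq a$. Otherwise they act on the second factor.
\end{itemize}

\begin{lem}[{\cite[Theorem 3.2.2, Proposition 3.2.3]{KS}}]\label{KS}
Let $C$ be an $\hsl_\ell$-crystal with weights in $\sum\Z_{\leq0}\alpha_\wi$ and with all $\eps_\wi$ integer-valued. Assume that $C$ has exactly one element $c_0$ of weight $0$, and that $\eps_\wi(c_0)=0$ for all $\wi$. Assume that for each $\wi$ there is a strict embedding $C\to C\otimes B_\wi$ of the form $c\mapsto c'\otimes b_\wi(-a_\wi(c))$ with $a_\wi(c)\geq0$, and that every $c\neq c_0$ has $a_\wi(c)>0$ for some $\wi$. Then $C\cong\mathcal B(\infty)$, and $a_\wi$ corresponds to Kashiwara's function $\eps_\wi^*$.
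\end{lem}

\begin{thm}\label{main}
The set $\hB(\infty)$, equipped with $\we_\wi,\wf_\wi,\eps_\wi,\varphi_\wi$ and $\wt$, is a crystal isomorphic to $\mathcal B(\infty)$. The isomorphism preserves the functions $\eps_\wi^*$.
\end{thm}

\begin{proof}
The crystal axioms follow from Proposition \ref{socle} and Lemma \ref{fixed}. Fix $i$. For $M\in\hB(\infty)$ put
$$
a:=\eps_\wi^*(M),\qquad N:=(\we_\wi^{\,*})^aM,\qquad \Psi(M):=N\otimes b_\wi(-a).
$$
As $M=(\wf_\wi^{\,*})^aN$, the map $\Psi$ is injective and preserves weights. Every $M\neq\one$ has $\eps_\wi^*(M)>0$ for some $\wi$. By Lemma \ref{KS}, it remains to show that $\Psi$ preserves each $\eps_\wk$ and commutes with $\wf_\wk$ and $\we_\wk$.

\smallskip
\emph{The functions $\eps_\wk$.} For $\wk\neq\wi$, Lemma \ref{hatjump} gives $\eps_\wk(M)=\eps_\wk(N)$. The operator $\wf_\wi^{\,*}$ raises $\eps_i^*$ by $1$ and lowers $\wt_i$ by $2$. By Lemma \ref{hatjump}, it fixes $\eps_i$ when $d_i>0$ and raises it by $1$ when $d_i=0$. So it replaces $d_i$ by $\max\{d_i-1,0\}$. Since $\eps_i^*(N)=0$, we have $d_i(N)=\varphi_\wi(N)$, and therefore
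\begin{equation}\label{d}
d_i(M)=\max\{\varphi_\wi(N)-a,\,0\}.
\end{equation}
Subtracting $\eps_i^*(M)+\wt_i(M)=\wt_i(N)-a$ gives $\eps_\wi(M)=\max\{\eps_\wi(N),\,a-\wt_i(N)\}=\eps_\wi(\Psi(M))$.

\smallskip
\emph{The operators $\wf_\wk$.} Suppose first that $\wk=\wi$ and $\varphi_\wi(N)\leq a$. Then $d_i(M)=0$ by \eqref{d}, so $\wf_\wi M=\wf_\wi^{\,*}M$. Hence $\Psi(\wf_\wi M)=N\otimes b_\wi(-a-1)=\wf_\wi\Psi(M)$.

In all other cases $\wf_\wk\Psi(M)=\wf_\wk N\otimes b_\wi(-a)$. Put $M':=\wf_\wk M$. By \eqref{d} and Lemma \ref{hatjump}, $\eps_\wi^*(M')=a$, so $\Psi(M')=N'\otimes b_\wi(-a)$ with $N':=(\we_\wi^{\,*})^aM'$. We show that $N'=\wf_\wk N$ by the standard restriction argument (cf.\ \cite[\S10.1]{Kl}). Let $E:=(e_j^*)^a(e_i^*)^a$. By Lemma \ref{head}, $\we_i^*$ does not change $\eps_j^*$. So two applications of (H3) show that $EM$ and $EM'$ are direct sums of copies of $N$ and of $N'$ respectively. Applying $E$ to the embedding $M\boxtimes L(\wk)\hookrightarrow M'$ gives an embedding $N\boxtimes L(\wk)\hookrightarrow EM'$. Its projection to some copy of $N'$ is nonzero. By Frobenius reciprocity $N'$ is a quotient of $N\circ L(\wk)$, that is, $N'=\wf_\wk N$.

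\smallskip
\emph{The operators $\we_\wk$.} If $\eps_\wk(M)>0$, apply the previous step to $\we_\wk M$. If $\eps_\wk(M)=0$, the formulas for $\eps_\wk$ give $\eps_\wk(N)=0$, and also $\varphi_\wi(N)\geq a$ in case $\wk=\wi$. So $\we_\wk$ acts on the first factor of $\Psi(M)$ and kills it.
\end{proof}

\section{The crystal $\hB(\hL)$ and the Multiplicity Two Theorem}

Let $\hL$ be a dominant integral weight of $\hsl_\ell$, and put $\lambda_i:=\langle h_\wi,\hL\rangle$ for $i\in I$. Let $\HH_n^\lambda$ be the quotient of $\HH_n$ by the ideal generated by $\prod_{i\in I}(X_1-q^i)^{\lambda_i}$. The case treated in \cite{LH} is $\hL=\hL_0$. There the generator is $(X_1-1)(X_1+1)$, and $\HH_n^\lambda$ is the Hecke algebra of type $B_n$.

Let $B(\lambda)$ be the set of simple modules of all the $\HH_n^\lambda$. By (H4), it consists of the simple modules $M$ with $\eps_i^*(M)\leq\lambda_i$ for all $i$. The set $B(\lambda)\cup\{0\}$ is stable under the $\we_i$. For $M\in B(\lambda)$, let $\wf_i^\lambda M$ be $\wf_iM$ if this lies in $B(\lambda)$, and $0$ otherwise. Put $\wf_\wi^\lambda:=\wf_i^\lambda\wf_j^\lambda$, and let $\hB(\hL)$ be the set of nonzero modules obtained from $\one$ by applying these operators repeatedly.

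\begin{thm}\label{cyclo}
Equip $\hB(\hL)$ with $\we_\wi$, $\wf_\wi^\lambda$, $\eps_\wi$, the weight function $\hL+\wt$ and the functions $\varphi_\wi+\lambda_i$. Then $\hB(\hL)$ is a crystal, isomorphic to the crystal of the irreducible $U_v(\hsl_\ell)$-module of highest weight $\hL$.
\end{thm}

\begin{proof}
By stability under the $\we_i$, the module $\wf_\wi^\lambda M$ is $\wf_\wi M$ if this lies in $B(\lambda)$, and is $0$ otherwise. For the same reason,
$$
\hB(\hL)=\hB(\infty)\cap B(\lambda)=\{M\in\hB(\infty)\mid\eps_\wi^*(M)\leq\langle h_\wi,\hL\rangle\text{ for all }\wi\}.
$$
By \cite[Propositions 8.1, 8.2]{Ka1}, the crystal of highest weight $\hL$ is the subset of $\mathcal B(\infty)$ defined by these inequalities, with weights shifted by $\hL$ and with $\wf_\wi$ set to zero whenever it leaves the subset. Now apply Theorem \ref{main}.
\end{proof}

For the last theorem we need two more standard facts; see \cite{G}, or \cite[Chapters 5 and 8]{Kl} in the degenerate case. First, simple modules are self-dual with respect to the anti-automorphism fixing all $T_k$ and $X_k$. Second, on the module categories of the algebras $\HH_n^\lambda$, the $i$-induction functor $f_i^\lambda$ is both left and right adjoint to $e_i$. Put $f_\wi^\lambda:=f_i^\lambda f_j^\lambda$.

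Call a simple module $M$ \emph{balanced} if $\gamma_k(M)=\gamma_{k+\ell}(M)$ for all $k\in I$. This says that $\tau$ preserves the block of $M$, and it holds for all $M\in\hB(\infty)$.

\begin{thm}[Multiplicity Two Theorem]\label{two}
Let $M$ be a simple $\HH_n$-module.

1) The module $e_\wi M$ is either zero, or self-dual and indecomposable with simple socle and head $\we_\wi M$. If $M\in B(\lambda)$, the same holds for $f_\wi^\lambda M$ and $\wf_\wi^\lambda M$.

2) Suppose that $M$ is balanced and $n\geq2$. If $N\in\hB(\infty)$ occurs in the socle of $\res^{\HH_n}_{\HH_{n-2}}M$, then $M\in\hB(\infty)$ and $N$ occurs there exactly twice. If moreover $M\in B(\lambda)$, both modules lie in $\hB(\hL)$.

3) Suppose that $M\in B(\lambda)$ is balanced. If $K\in\hB(\hL)$ occurs in the head of $\ind_{\HH_n^\lambda}^{\HH_{n+2}^\lambda}M$, then $M\in\hB(\hL)$ and $K$ occurs there exactly twice.
\end{thm}

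\begin{proof}
1) The functors $e_i$ commute with duality, so the claim for $e_\wi M$ follows from Proposition \ref{socle}. Duality exchanges the left and right adjoints of $e_i$, so it also commutes with $f_i^\lambda$. Hence $f_\wi^\lambda M$ is self-dual. For $K\in B(\lambda)$ we have $\Hom(f_\wi^\lambda M,K)=\Hom(M,e_je_iK)$, so Proposition \ref{socle} shows that its head is $\wf_\wi^\lambda M$.

2) The restriction of $M$ is $\bigoplus_{k,k'\in I}e_ke_{k'}M$. If $N$ embeds in $e_ke_{k'}M$, then $\{k,k'\}$ is the difference of the residue multisets of $M$ and $N$. Both modules are balanced, so this difference has the form $\{i,j\}$ with $j=i+\ell$. Hence
$$
\Hom(N,\res M)=\Hom(N,e_ie_jM)\oplus\Hom(N,e_je_iM).
$$
By Proposition \ref{socle}, $M=\wf_\wi N$ and both summands are one-dimensional. The last assertion follows from $\hB(\hL)=\hB(\infty)\cap B(\lambda)$.

3) We have $\Hom(\ind M,K)=\Hom(M,\res K)$. The argument of 2) shows that this space has dimension $2$ and that $M=\we_\wi K$ for some $\wi$.
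\end{proof}

In \cite[\S6]{LH}, parts 2) and 3) are stated for every simple module $M$. Part 2) fails in that generality.

\begin{exmp}\label{counter}
Let $M$ be the one-dimensional $\HH_2$-module with $T_1=q$, $X_1=1$ and $X_2=q$. It factors through the Hecke algebra of type $B_2$. Its restriction to $\HH_0$ is $\one\in\hB(\infty)$, with multiplicity one. But $M$ has weight $(0,1)$, so it is not balanced and does not lie in $\hB(\infty)$.
\end{exmp}

\end{document}
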